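\documentclass[oneside]{amsart}
\usepackage[letterpaper,body={13.6cm,22.5cm}]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{Finite $p$-groups of conjugate type $\{1,p^4\}$ and $\{1,p^n\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite $p$-group, conjugate type, isoclinism, Camina group}
\subjclass[2020]{20D15}

\begin{abstract}
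For every prime $p$, the finite $p$-groups with conjugacy class sizes $1$ and $p^4$ are shown to consist of the groups isoclinic to Camina groups of class $2$ with commutator subgroup of order $p^4$, and exactly thirteen further isoclinism families. For class sizes $1$ and $p^n$ we prove that, outside the Camina families, the center has index at most $p^{2n-1}$. If $p>n$, the index is at most $p^{3n/2}$, and we determine when equality holds.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{conjugate type} of a finite group is the set of sizes of its conjugacy classes. The study of groups with only two class sizes goes back to Ito \cite{Ito53}, who reduced it to the study of $p$-groups of conjugate type $\{1,p^n\}$. Ishikawa showed that these groups have nilpotency class $2$ or $3$ \cite{Ish02}, and determined them up to isoclinism for $n\le 2$ \cite{Ish99}. Naik and Yadav \cite{NY} settled the case $n=3$, and Kundu, Naik and Singh \cite{KNS} treated its analogue for Lie algebras. Naik, Kitture and Yadav \cite{NKY} then determined the groups of class $3$ for all $n$. What remains is class $2$ with $n\ge4$.

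In this paper we carry out the classification for $n=4$ and all primes, and we prove a structure theorem for arbitrary $n$. We first describe the groups that occur.

Recall that $G$ is a \emph{Camina group} if every coset of $G'$ other than $G'$ is a conjugacy class. A Camina $p$-group of class $2$ with $|G'|=p^n$ has conjugate type $\{1,p^n\}$, and the index of its center can be arbitrarily large. We call a group \emph{of Camina type} if it is isoclinic to a Camina group of class $2$.

For odd $p$ and even $n$, let $D_n$ be the group of class $3$ and conjugate type $\{1,p^n\}$ arising from a construction of Dark and Scoppola (see \cite[Section 4]{NKY}). Its center has index $p^{3n/2}$.

We specify groups of class $2$ by their commutator maps $V\times V\to W$, where $V=G/\Z(G)$ and $W=G'$ are vector spaces over $\F_p$. Such a map determines the group up to isoclinism (see Section 2). For a power $q$ of $p$, let $I(q)$ be the group given by the cross product $\F_q^3\times\F_q^3\to\F_q^3$. It has conjugate type $\{1,q^2\}$.

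For $\dim V=5$ and $K\le\Lambda^2V$, let $G(K)$ be the group given by $V\times V\to\Lambda^2V/K$. For odd $p$ this is a central quotient of the free group of class $2$ and exponent $p$ on five generators. Fix irreducible polynomials $t^2-g_1t-g_0$ and $h(t)=t^3+h_1t^2+h_2t+h_3$ over $\F_p$. Let $x_1,\dots,x_5$ be a basis of $V$, write $x_{ij}=x_i\wedge x_j$, and let $\Theta$ be an operator on $\gen{x_3,x_4,x_5}$ with characteristic polynomial $h$. Put
\begin{align*}
K_0&=0,\qquad K_1=\gen{x_{12}+x_{34}},\qquad K_2=K_1+\gen{x_{23}+x_{45}},\\
K_3&=\gen{x_{34}+g_0x_{12},\ x_{14}-x_{23}-g_1x_{12}},\\
K_4&=K_2+\gen{x_{15}+x_{24}},\qquad K_5=K_3+\gen{x_{51}+x_{24}},\\
K_6&=\{x_1\wedge y+x_2\wedge \Theta y \mid y\in\gen{x_3,x_4,x_5}\},\\
K_7&=K_3+\gen{x_{51}+x_{24}+h_2x_{13},\ x_{52}+h_1x_{24}+h_3x_{13}}.
\end{align*}
Identifying $V$ with $\F_{p^5}$, let $K_9$ and $K_{10}$ be the kernels of $x\wedge y\mapsto xy^{p^i}-x^{p^i}y$ for $i=1$ and $i=2$ respectively. Let $K_8$ be any hyperplane of $K_9$.

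One more group appears when $p=2$. Let $\F_4=\F_2(\omega)$, $U=\F_4^2$, $V=U\oplus\F_2e\oplus\F_2f$ and $W=U\oplus\F_4$. Let $Q$ be the group of order $2^{12}$ given by
\begin{equation}\label{eq:Q}
\begin{aligned}
{}[u,u']&=(0,\det(u,u')), & [e,u]&=(u,0),\\
[f,u]&=(Tu,u_2^2), & [e,f]&=0,
\end{aligned}
\end{equation}
where $u=(u_1,u_2)$ and $u'$ lie in $U$, and $Tu=(\omega u_1+u_2,\ \omega u_2)$.

\begin{theorem}\label{thm1}
Let $p$ be any prime. A finite $p$-group has conjugate type $\{1,p^4\}$ if and only if it is isoclinic to one of the following:
\begin{enumerate}[(i)]
\item a Camina $p$-group of class $2$ whose commutator subgroup has order $p^4$;
\item one of the eleven groups $G(K_0),\dots,G(K_{10})$;
\item the group $I(p^2)$;
\item the group $D_4$, if $p$ is odd;
\item the group $Q$, if $p=2$.
\end{enumerate}
For each $p$, the thirteen groups in {\rm(ii)--(v)} are pairwise non-isoclinic, and none is of Camina type.
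\end{theorem}

As in \cite{NY}, the Camina groups are kept as a single item and are not classified further. The next theorem shows that, for every $n$, they are the only source of groups with large central quotient.

\begin{theorem}\label{thm2}
Let $G$ be a finite $p$-group of conjugate type $\{1,p^n\}$ which is not of Camina type.
\begin{enumerate}[(i)]
\item We have $[G:\Z(G)]\le p^{2n-1}$. In particular, for fixed $p$ and $n$ such groups form finitely many isoclinism families.
\item If $p>n$, then $[G:\Z(G)]\le p^{3n/2}$. Equality holds if and only if $n$ is even and $G$ is isoclinic to $I(p^{n/2})$ or to $D_n$.
\end{enumerate}
\end{theorem}

The group $Q$ shows that the description of equality in (ii) needs a restriction on $p$. We also show that $n=4$ is the last case in which the number of families not of Camina type is bounded independently of $p$ (Proposition \ref{prop:many}).

The proof in \cite{NY} rests on the classification of groups of breadth $3$ \cite{PS99,Wil07}. We use no classification by breadth, and work instead with the radicals of the alternating forms attached to $G$. Lemma \ref{lem:lift} is a form of the argument of Flanders \cite{Fla62} and Atkinson \cite{Atk83} on spaces of matrices of bounded rank. Spreads formed by radicals of alternating forms were studied by Gow \cite{Gow18}.

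Item (ii) of Theorem \ref{thm1} overlaps with earlier work. For odd $p$, the orbits of subspaces of dimension at most $4$ in $\Lambda^2\F_p^5$ are known through the work of Brahana \cite{Bra51,Bra58} and later corrections, surveyed by O'Brien and Stanojkovski \cite{OS24}. Our $K_4,\dots,K_8$ agree in number with the entries of their tables that have no decomposable element. For dimension $5$, they report that the number of all orbits is known but that no list is. We give an independent proof which covers dimension $5$ and $p=2$. The five points used in Lemma \ref{lem:dim4} are familiar from the parametrization of quintic fields \cite{WY92}.

We have not been able to decide the following.

\smallskip
\noindent{\bf Question.} Does the inequality in Theorem \ref{thm2}(ii) remain true when $n\ge5$ and $p\le n$?
\smallskip

We end this section with notation. The center and commutator subgroup of $G$ are $\Z(G)$ and $G'$. We write $F=\F_p$, and a bar denotes extension of scalars to the algebraic closure $\ol F$. The Frobenius map is $\sigma$, and \emph{rational} means defined over $F$. The number of $1$-dimensional subspaces of $F^j$ is $\theta_j=(p^j-1)/(p-1)$. Two subspaces are \emph{disjoint} if they intersect in $0$, and a \emph{spread} is a set of pairwise disjoint subspaces of equal dimension which cover the space.

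\section{Preliminaries}

Following P. Hall \cite{Hall40}, groups $G$ and $H$ are \emph{isoclinic} if there are isomorphisms $G/\Z(G)\to H/\Z(H)$ and $G'\to H'$ which carry the commutator map of $G$ to that of $H$. Isoclinic finite groups have the same conjugate type.

The next statement collects results of Isaacs \cite{Isa70}, Ishikawa \cite{Ish02}, and Naik, Kitture and Yadav \cite[Main Theorem]{NKY}.

\begin{proposition}\label{prop:known}
Let $G$ be a finite $p$-group of conjugate type $\{1,p^n\}$. Then $G/\Z(G)$ has exponent $p$, and $G$ has class $2$ or $3$. If the class is $3$, then $p$ is odd, $n$ is even, and $G$ is isoclinic to $D_n$.
\end{proposition}

By a \emph{system of breadth $n\ge1$} we mean an alternating bilinear map $[\ ,\ ]\colon V\times V\to W$ of non-zero finite $F$-spaces, whose values span $W$, such that $\dim[x,V]=n$ for all $x\ne0$. By Proposition \ref{prop:known}, a group of class $2$ and conjugate type $\{1,p^n\}$ gives such a system on $V=G/\Z(G)$ and $W=G'$. Conversely, given a system, choose a bilinear map $b$ with $b(x,y)-b(y,x)=[x,y]$. The product $(x,w)(y,w')=(x+y,w+w'+b(x,y))$ makes $V\times W$ a group with this commutator map. So isoclinism families of class $2$ correspond to isomorphism classes of systems.

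For a system of breadth $n$ we always write
\[
d=\dim V,\qquad m=\dim W,\qquad k=d-n,\qquad s=m-n,
\]
and $K$ for the kernel of $\Lambda^2V\to W$. For $x\neq0$, the kernel $C(x)$ of $\ad x=[x,\cdot\,]$ has dimension $k$; we call it a \emph{centralizer}. The corresponding groups are of Camina type exactly when $s=0$, and we then call the system \emph{Camina}.

For $\lambda\in W^*$, let $B_\lambda(x,y)=\lambda([x,y])$. Let $R_\lambda$ be the radical of this form and $r(\lambda)=\dim R_\lambda$. Then $r(\lambda)\equiv d\pmod 2$, and $x\in R_\lambda$ if and only if $\lambda$ vanishes on $[x,V]$.

The following bound is well known from the theory of Camina groups \cite{Mac81}. It is the Chevalley--Warning theorem applied to the Pfaffian.

\begin{proposition}\label{prop:CW}
If all non-zero members of a $k$-dimensional space of alternating forms on $F^t$, $t>0$, are non-degenerate, then $t\ge2k$.
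\end{proposition}

A spread is \emph{normal} if the sum of any two members is a union of members. The next result is due to Segre \cite{Seg64}; see also \cite{Lun99}.

\begin{proposition}\label{prop:segre}
If $V$ has a normal spread of $k$-dimensional subspaces and $\dim V\ge3k$, then $V$ has an $\F_{p^k}$-structure whose $1$-dimensional subspaces are the members of the spread.
\end{proposition}

\begin{lemma}\label{lem:field}
Suppose that $V$ is a vector space over $E=\F_{p^k}$ and $[x,cx]=0$ for all $x\in V$, $c\in E$. Then the bracket factors through $\Lambda^2_EV$. If moreover $\dim_EV=3$ and $m=3k$, the system is that of $I(p^k)$.
\end{lemma}
\begin{proof}
Polarization gives $[cx,y]=[x,cy]$, which proves the first assertion. In the second, $\Lambda^2_EV\to W$ is bijective by dimension.
\end{proof}

We use the following facts about $\Lambda^2U$ for $\dim U=4$; see \cite{Hir85}. The decomposable elements form the Klein quadric, and two of them span a line on the quadric exactly when the corresponding $2$-spaces are not disjoint. A non-degenerate conic on the quadric corresponds to a \emph{regulus}. Its $p+1$ members cover $(p+1)^2$ points of $\PP(U)$, as do its $p+1$ transversals. An elliptic section of the quadric by a $\PP^3$ corresponds to the set of $1$-dimensional subspaces for an $\F_{p^2}$-structure on $U$.

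Finally, we need the theorem of Buchsbaum and Eisenbud \cite{BE77} in the following case.

\begin{proposition}\label{prop:BE}
Let $M$ be an alternating $5\times5$ matrix of linear forms in $S=F[t_1,t_2,t_3]$. Suppose that the vector $q$ of its signed $4\times4$ Pfaffians has no zero in $\PP^2(\ol F)$, and let $J$ be the ideal generated by the entries of $q$. Then
\[
0\to S(-5)\xrightarrow{q}S(-3)^5\xrightarrow{M}S(-2)^5\xrightarrow{q^{\top}}S
\]
is a minimal free resolution of $S/J$. In particular, $S/J$ is Gorenstein with Hilbert function $(1,3,1)$.
\end{proposition}

\section{Key Lemmas}

We begin with two counting lemmas, valid for all $p$ and $n$.

\begin{lemma}\label{lem:count}
In a system with $s\ge1$ we have
\begin{equation}\label{eq:count}
\sum_{\gen\lambda\in\PP(W^*)}\theta_{r(\lambda)}=\theta_d\theta_s .
\end{equation}
Some $\lambda\ne0$ has $r(\lambda)\ge k$. If $r(\lambda)\le k$ for all $\lambda\neq0$, then $s\le k$, with equality exactly when $r(\lambda)=k$ for all $\lambda\ne0$.
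\end{lemma}
\begin{proof}
Each $x\ne0$ lies in $R_\lambda$ for exactly $\theta_s$ points $\gen\lambda$, which gives \eqref{eq:count}. Since $\theta_m=\theta_n+p^n\theta_s\le\theta_{n+1}\theta_s$ and $\theta_{n+1}\theta_{k-1}<\theta_d$, we have $\theta_m\theta_{k-1}<\theta_d\theta_s$. So some $r(\lambda)$ exceeds $k-1$. The last assertion follows from the identity $\theta_d\theta_s-\theta_m\theta_k=\theta_n(\theta_s-\theta_k)$.
\end{proof}

\begin{lemma}\label{lem:rank}
In any system, $B_\lambda$ has rank at least $k+1$ for every $\lambda\ne0$.
\end{lemma}
\begin{proof}
Write $R=R_\lambda$ and $r=r(\lambda)$, and suppose that $t=d-r\le k$. If $x\notin R$, then both $C(x)$ and $R$ lie in the hyperplane $\ker B_\lambda(x,\cdot\,)$. Hence $\dim(C(x)\cap R)\ge k-t+1$. If $0\ne y\in R$, then at most $p^k-p$ elements of $C(y)$ lie outside $R$. Counting the pairs $(x,y)$ of this kind with $[x,y]=0$ gives
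\[
(p^d-p^r)(p^{k-t+1}-1)\le(p^r-1)(p^k-p).
\]
With $a=p^t$ and $b=p^{k-t+1}$, it follows that $(a-1)(b-1)\le p^k-p\le ab/2-2$. This says that $(a-2)(b-2)+2\le0$, which is false.
\end{proof}

\begin{cor}\label{cor:2n}
If $s\ge1$, then $d\ge 2k+1$, that is, $d\le2n-1$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:rank} to some $\lambda\ne0$ with $r(\lambda)\ge k$.
\end{proof}

We next sharpen this for $p>n$. The minors of order $n+1$ of $\ad x$ are then forms in $x$ of degree at most $p$ which vanish at all rational points. Such forms are zero. Hence
\begin{equation}\label{eq:generic}
\text{if $p>n$, then $\ad x$ has rank at most $n$ over every extension of $F$.}
\end{equation}

\begin{lemma}\label{lem:lift}
Let $p>n$, $x\ne0$, $c\in C(x)$ and $v\in V$. Then $[c,v]=[x,u]$ for some $u\in V$, and every such $u$ satisfies $[v,u]\in[x,V]$. In particular, $[c,V]=[x,V]$ if $c\ne0$, and $C(x)\le R_\lambda$ whenever $x\in R_\lambda$.
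\end{lemma}
\begin{proof}
By \eqref{eq:generic}, $\ad(x+tv)$ has rank $n$ over $F[[t]]$. Its kernel is a direct summand of rank $k$, and so reduces to $C(x)$ modulo $t$. Thus the kernel contains an element $c+tc_1+t^2c_2+\cdots$. Comparing coefficients gives $[x,c_1]=[c,v]$ and $[v,c_1]=-[x,c_2]$. So $u=c_1$ is as required, and $[C(x),V]\le[x,V]$. Any other $u$ differs from $c_1$ by an element of $C(x)$, and hence also has $[v,u]\in[x,V]$.
\end{proof}

\begin{lemma}\label{lem:2k}
Let $p>n$ and $\lambda\neq0$. Suppose that $R=R_\lambda\ne0$ and that $[x,R]=[R,R]$ for all non-zero $x\in R$. Then $d\ge r(\lambda)+2k$.
\end{lemma}
\begin{proof}
Fix $0\ne x\in R$ and put $I=[x,V]$. By Lemma \ref{lem:lift}, $C(x)\le R$. So $[R,R]=[x,R]$ has dimension $r(\lambda)-k$, and $I/[R,R]$ has the same dimension as $V/R$. For $c\in C(x)$, the map $\ad c$ induces a map $S_c\colon V/R\to I/[R,R]$. If $c\neq0$, then $S_c$ is onto, and hence bijective. Put $T_c=S_x^{-1}S_c$.

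If $[c,v]=[x,u]$, then $T_c(v+R)=u+R$, and $[v,u]\in I\le\ker\lambda$ by Lemma \ref{lem:lift}. So the form $(v,w)\mapsto B_\lambda(v,T_cw)$ on $V/R$ is alternating. It depends linearly on $c$ and is non-degenerate for $c\ne0$. Now apply Proposition \ref{prop:CW}.
\end{proof}

\begin{lemma}\label{lem:3k}
If $p>n$ and $s\ge1$, then $d\ge3k$. If $d=3k$, the system is that of $I(p^k)$.
\end{lemma}
\begin{proof}
We use induction on $d$. Take any $\lambda\ne0$ with $R=R_\lambda\ne0$. Then $R$ contains the centralizer of each of its non-zero elements, so $r(\lambda)\ge k$. If Lemma \ref{lem:2k} applies, then $d\ge r(\lambda)+2k\ge 3k$. If it does not, then $R\times R\to[R,R]$ is a non-Camina system of smaller breadth with the same $k$, and $d>r(\lambda)\ge3k$ by induction.

Now let $d=3k$. The argument just given shows that every non-zero $R_\lambda$ with $\lambda\neq0$ has dimension $k$, and so is the centralizer of each of its non-zero elements. As these radicals cover $V$, the centralizers form a spread, and the bracket vanishes on each of them.

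We claim that every $B_\lambda$ is degenerate. Consider
\[
Y=\{(x,\lambda)\in\ol V\times\ol W^*\mid \ad x\text{ has rank }n,\ \lambda([x,\ol V])=0\}.
\]
By \eqref{eq:generic}, $Y$ is a vector bundle of rank $s$ over a dense open subset of $\ol V$. So it is irreducible of dimension $d+s=m+k$. The fibre of $Y\to\ol W^*$ over a rational $\lambda\ne0$ with $R_\lambda\ne0$ is a non-empty open subset of $\ol{R}_\lambda$, and has dimension $k$. By the theorem on the dimension of fibres, the image of $Y$ is dense in $\ol W^*$. Thus $\det B_\lambda$ vanishes identically, as claimed. Lemma \ref{lem:count} now gives $s=k$, so $m=3k$.

Let $R_1\ne R_2$ be centralizers and put $I_j=[R_j,V]$. By Lemma \ref{lem:lift}, $\dim I_j=2k$. No non-zero $\lambda$ vanishes on both $I_1$ and $I_2$, so $I_1+I_2=W$ and $\dim(I_1\cap I_2)=k$. For $U=R_1\oplus R_2$ we have $[U,U]=[R_1,R_2]\le I_1\cap I_2$. Hence $\dim(C(u)\cap U)\ge k$, that is, $C(u)\le U$, for all non-zero $u\in U$. So the spread is normal, and we finish by Proposition \ref{prop:segre} and Lemma \ref{lem:field}.
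\end{proof}

For the rest of this section $p$ is arbitrary, and we consider a system with $n=4$ and $s\ge1$. By Corollary \ref{cor:2n}, $d\in\{5,6,7\}$.

\begin{lemma}\label{lem:d7}
The case $d=7$ does not occur.
\end{lemma}
\begin{proof}
Here $k=3$, and $r(\lambda)\in\{1,3\}$ for $\lambda\neq0$ by Lemma \ref{lem:rank}. So $s\le3$ by Lemma \ref{lem:count}. Call a point $\gen\lambda$ \emph{singular} if $r(\lambda)=3$, and let $N$ be the number of singular points. By \eqref{eq:count}, $N(p^2+p)=\theta_7\theta_s-\theta_{s+4}$. Thus
\[
N=p^4,\qquad N=p^5+p^4+p^2+1,\qquad N=\theta_7
\]
for $s=1,2,3$ respectively.

Fix a singular point $\gen\lambda$ and put $R=R_\lambda$. There are $\theta_{s+3}$ lines $\gen{\lambda,\mu}$ through it in $\PP(W^*)$. The subspace $R\cap R_\mu$ depends only on the line, and it is non-zero for at most $\theta_3\theta_{s-1}$ lines.

Consider a line with $R\cap R_\mu=0$, and suppose that $\gen\mu$ is singular. Then $B_\mu$ does not vanish on $R$. For otherwise the $6$-dimensional space $R+R_\mu$ would be totally isotropic for a form of rank $4$ on $V$.

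Suppose that the line has a third singular point, which we may take to be $\gen\nu$ with $\nu=\lambda+\mu$. The space $R_\nu\cap(R\oplus R_\mu)$ has dimension at least $2$, and projects injectively to $R$ because $R_\nu\cap R_\mu=0$. If $x+y$ lies in it, with $x\in R$ and $y\in R_\mu$, then $B_\mu(x,R)=B_\nu(x+y,R)=0$. So the restriction of $B_\mu$ to $R$ has a radical of dimension at least $2$, and is therefore zero. We have just excluded this.

So a line with $R\cap R_\mu=0$ has at most one singular point besides $\gen\lambda$, and it has none if $B_\mu$ vanishes on $R$. Hence
\[
N-1\le\theta_{s+3}+(p-1)\theta_3\theta_{s-1}.
\]
For $s=2$ this reads $p^5\le2p^3+p$, and for $s=3$ it reads $p^6\le p^4+p^3-p$. Both are false. For $s=1$, some $B_\mu$ with $\mu\notin\gen\lambda$ vanishes on $R$, because $\dim W^*/\gen\lambda=4>\dim\Lambda^2R$. The bound then improves to $p^4-1\le\theta_4-1$, which is also false.
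\end{proof}

Now let $d=6$. Then $k=2$, and the centralizers form a spread $\cS$ with $p^4+p^2+1$ members. Counting points shows that each hyperplane of $V$ contains exactly $p^2+1$ members. By Lemmas \ref{lem:rank} and \ref{lem:count}, $r(\lambda)\in\{0,2\}$ for $\lambda\ne0$, and $m\le6$. We call a $4$-dimensional subspace $U$ a \emph{solid}. If $\lambda\neq0$ and $B_\lambda$ vanishes on a solid $U$, then $0\ne R_\lambda\le U$.

The members of $\cS$ in a solid $U$ are the points of the Klein quadric in $\PP(K\cap\Lambda^2U)$, and this section of the quadric contains no rational line. So if $U$ contains at least three members, there are two possibilities. Either they form a regulus and $\dim[U,U]=3$, or they form a spread of $U$ coming from an $\F_{p^2}$-structure and $\dim[U,U]=2$. We call $U$ \emph{ruled} in the first case and \emph{full} in the second.

\begin{lemma}\label{lem:solid}
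Let $d=6$. If $r(\lambda)=2$ and $R_\lambda\notin\cS$, then the $p+1$ members of $\cS$ which meet $R_\lambda$ span a solid $U_\lambda$ on which $B_\lambda$ vanishes. In any case, there is a ruled or a full solid.
\end{lemma}
\begin{proof}
Put $R=R_\lambda$ and let $\ell\in\cS$ meet $R$. The orthogonal space $H$ of $\ell$ for $B_\lambda$ is a hyperplane. A member of $\cS$ in $H$ which is disjoint from $R$ maps to a maximal totally isotropic subspace of $V/R$ orthogonal to $(\ell+R)/R$. It therefore meets $\ell+R$, in one of the $p^2-p$ points outside $\ell\cup R$. So at least $p+1$ of the $p^2+1$ members in $H$ meet $R$. Hence the members meeting $R$ are pairwise orthogonal. They span a totally isotropic subspace, which must be a solid.

It remains to find a ruled or full solid when all radicals of dimension $2$ belong to $\cS$. Take two distinct such radicals $R_\lambda$ and $R_\mu$. Both $B_\lambda$ and $B_\mu$ vanish on $U=R_\lambda\oplus R_\mu$. So $R_{\lambda+\mu}$ is a third member of $\cS$ in $U$.
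\end{proof}

\begin{lemma}\label{lem:full}
If $d=6$, there is a full solid.
\end{lemma}
\begin{proof}
Suppose not. Let $U$ be a ruled solid and $H$ a hyperplane containing it. By Lemma \ref{lem:rank}, $[H,H]=W$, so $\dim(K\cap\Lambda^2H)=10-m$. There are $p^2-p\ge2$ members of $\cS$ in $H$ and not in $U$. If $m=6$, then $K\cap\Lambda^2U$ is a hyperplane of $K\cap\Lambda^2H$. A combination of the bivectors of two such members, with non-zero coefficients, then lies in $\Lambda^2U$. This forces both members into $U$, a contradiction.

So $m=5$. The non-zero radicals $R_\lambda$, $\gen\lambda\in\PP(W^*)$, are then pairwise disjoint and cover $V$. Exactly $\theta_5-(p^4+p^2+1)=p^3+p$ points $\gen\lambda$ give non-degenerate forms.

Let $L_U\le W^*$ be the $2$-dimensional annihilator of $[U,U]$. If $u\in U$ lies on no member of the regulus, then $[u,U]=[U,U]$, so $u\in R_\mu$ for some non-zero $\mu\in L_U$. Thus $p+1$ radicals, all inside $U$, cover the $p^3-p$ points off the regulus. This gives $(p+1)^2\ge p^3-p$, so $p=2$. There are therefore exactly $10$ non-degenerate forms. We shall exhibit $12$.

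One of the radicals just considered is not in $\cS$; call it $R_\lambda$. Replace $U$ by $U_\lambda$, so that $R_\lambda$ is a transversal of the regulus of $U$. Write $L_U=\{0,\lambda,\mu,\nu\}$. Then $R_\mu$ and $R_\nu$ consist of exactly the six points of $U$ off the regulus. They are not in $\cS$, and each is a complement in $U$ to every transversal.

Let $P$ be one of the three transversals. The alternating form on $U$ with radical $P$ vanishes on the members of the regulus, which span $K\cap\Lambda^2U$. So it is the restriction of $B_\xi$ for all $\xi$ in a coset $\Xi(U,P)$ of $L_U$. If such a $B_\xi$ is degenerate, then $R_\xi$ meets $P$. Indeed, otherwise the orthogonal space of $P$ is exactly $U$, whence $R_\xi\le U$ and then $R_\xi\le P$.

The radicals are disjoint and $P$ has three points. So at least one of the four forms in $\Xi(U,P)$ is non-degenerate, and all four are when $P=R_\lambda$. This gives six non-degenerate forms, none of which vanishes on $R_\mu$ or on $R_\nu$.

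In the same way, $\Xi(U_\mu,R_\mu)$ and $\Xi(U_\nu,R_\nu)$ each consist of four non-degenerate forms, vanishing on $R_\mu$ and $R_\nu$ respectively. They are cosets of $L_{U_\mu}$ and $L_{U_\nu}$. If these subspaces were equal, they would contain $\mu$ and $\nu$, and so $U_\mu=R_\mu+R_\nu=U$. This is impossible, since the members of $\cS$ meeting $R_\mu$ are not in $U$. So the two cosets share at most two elements, and they supply at least six further non-degenerate forms.
\end{proof}

\begin{lemma}\label{lem:d6}
If $d=6$, then the system is that of $I(p^2)$, or $p=2$ and it is \eqref{eq:Q}. Conversely, \eqref{eq:Q} is a system of breadth $4$, and it is not isomorphic to that of $I(4)$.
\end{lemma}
\begin{proof}
Let $U$ be a full solid and $E=\F_{p^2}$. By Lemma \ref{lem:field} we may identify $U$ with $E^2$ and $[U,U]$ with $E$ so that $[u,u']=\det(u,u')$. Choose $\gen{e,f}\in\cS$ disjoint from $U$.

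If $v\notin U$ and $0\ne u\in U$, then $[v,u]\notin[U,U]$. For otherwise $[v,u]=[u',u]$ with $u'\in U$, and $v-u'\in C(u)\le U$. As $m\le6$, it follows that $W=[e,U]\oplus[U,U]$, and that
\[
[f,u]=[e,Tu]+\varphi(u)
\]
for $F$-linear maps $T\colon U\to U$ and $\varphi\colon U\to E$, where $T$ has no eigenvalue in $F$.

For $u\in U$, the centralizer of $e+u$ is disjoint from $U$, so it contains an element $f+u'$ with $u'\in U$. From
\begin{equation}\label{eq:commute}
0=[e+u,f+u']=[e,u'-Tu]-\varphi(u)+\det(u,u')
\end{equation}
we get $u'=Tu$ and $\varphi(u)=\det(u,Tu)$. Since $\varphi$ is additive, $\det(u,Tu')=\det(Tu,u')$ for all $u,u'$. For $c\in E$ this gives $\det(T(cu),u')=\det(cTu,u')$, so $T$ is $E$-linear. The same identity now says that the matrix of $T$ equals its adjugate. Hence $T=c+N$ with $c\in E\setminus F$, where $N=0$ if $p$ is odd, and $N^2=0$ if $p=2$.

If $N=0$, then $\varphi=0$. Extend the $E$-structure to $V$ by setting $ce=f$. Then $[x,cx]=0$ for all $x\in V$, and Lemma \ref{lem:field} gives $I(p^2)$. If $N\ne0$, then $p=2$. Replacing $f$ by $e+f$ if necessary, we have $c=\omega$. In a suitable $E$-basis, $N(u_1,u_2)=(u_2,0)$. After rescaling the identification of $[U,U]$ with $E$, we get $\varphi(u)=u_2^2$. This is \eqref{eq:Q}.

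Conversely, consider \eqref{eq:Q}. The maps $1$, $T$ and $1+T$ are invertible, so no non-zero element of $U$ commutes with an element outside $U$. By \eqref{eq:commute}, the $2$-spaces on which the bracket vanishes are the five $\F_4$-lines of $U$ and the sixteen spaces $\gen{e+u,f+Tu}$. These form a spread, so the breadth is $4$. Finally, $[e,f]=0$ and $[e,V]\ne[f,V]$. In the system of $I(4)$, by contrast, $[x,V]=[y,V]$ whenever $x,y\ne0$ and $[x,y]=0$.
\end{proof}

It remains to treat $d=5$. A subspace $K\le\Lambda^2V$ defines a system of breadth $4$ if and only if it contains no non-zero decomposable element. We call such a $K$ \emph{admissible}. Alternating forms on $V$ are degenerate, so the system is never Camina, and $\dim K\le5$. We must find the $\GL(V)$-orbits of admissible subspaces.

The Grassmannian of decomposable points in $\PP(\Lambda^2\ol V)$ is smooth of dimension $6$ and degree $5$, and is cut out by the five $4\times4$ Pfaffians. Let $X=X(K)$ be its scheme-theoretic intersection with $\PP(\ol K)$. Thus $K$ is admissible exactly when $X$ has no rational point. A point of $X$ is a $2$-space of $\ol V$. Since $X$ is cut out by quadrics, we have the following.
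\begin{equation}\label{eq:finite}
\begin{minipage}{0.85\textwidth}
If $X$ is finite, then no three of its points are collinear, the corresponding $2$-spaces are pairwise disjoint, and any three of them span $\ol V$.
\end{minipage}
\end{equation}
For the last part, note that a plane in $\PP(\Lambda^2\ol U)$, $\dim \ol U=4$, meets the Klein quadric in at least a curve. Also, by the Chevalley--Warning theorem, $\dim(K\cap\Lambda^2U)\le2$ for every admissible $K$ and every hyperplane $U$ of $V$.

\begin{lemma}\label{lem:deg2}
Up to $\GL(V)$, the admissible subspaces $K$ for which $X$ has a point over $\F_{p^2}$ are exactly $K_3$, $K_5$ and $K_7$.
\end{lemma}
\begin{proof}
Let $E=\F_{p^2}=F(\zeta)$, where $\zeta^2=g_1\zeta+g_0$. The given point and its conjugate span a rational line $\PP(\ol N)$ with $N\le K$. This line is not contained in $X$, so the two $2$-spaces $A$ and $\sigma A$ are disjoint. Write $A\oplus\sigma A=\ol U$ with $U\le V$. Letting $\zeta$ act on $A$ and $\sigma A$ by the scalars $\zeta$ and $\zeta^p$ makes $U$ an $E$-space. For any $E$-basis $x_1,x_2$ of $U$, put $x_3=\zeta x_1$ and $x_4=\zeta x_2$. Expanding $(x_3-\zeta^px_1)\wedge(x_4-\zeta^px_2)$ shows that $N=K_3$.

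Choose $x_5\notin U$. As $K\cap\Lambda^2U=N$, there are a subspace $U_0\le U$ and a linear map $\eta\colon U_0\to\Lambda^2U/N$ with
\[
K/N=\{x_5\wedge u+\eta(u)\mid u\in U_0\}.
\]
For $u\ne0$, the coset $x_5\wedge u+\eta(u)$ contains a decomposable element if and only if $\eta(u)\in(N+u\wedge U)/N$. The space $N+u\wedge U$ has dimension $5$, and it is killed by multiplication with $u\wedge\zeta u$, since $Eu$ meets both $A$ and $\sigma A$ over $\ol F$. Hence a subspace $K$ of the displayed form is admissible if and only if the cubic form
\[
\psi(u)=u\wedge\zeta u\wedge\eta(u)\in\Lambda^4U
\]
has no non-trivial zero on $U_0$.

On an $E$-line $Eu_0$, the bivector $u\wedge\zeta u$ is always a multiple of $u_0\wedge\zeta u_0$. So $\psi$ has a non-trivial zero on any $E$-line in $U_0$. Therefore $U_0\cap\zeta U_0=0$ and $\dim U_0\le2$. Replacing $x_5$ by $x_5+u_0$, $u_0\in U$, subtracts the map $u\mapsto u_0\wedge u$ from $\eta$. Rescaling $x_5$ rescales $\eta$.

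If $U_0=0$, then $K=K_3$. If $U_0=\gen{x_1}$, then $x_{24}$ spans $\Lambda^2U/(N+x_1\wedge U)$, and these two operations give $K=K_5$.

Let $U_0=\gen{x_1,x_2}$. If $\eta(x_1)=c_0x_{24}+c_2x_{13}$ and $\eta(x_2)=c_1x_{24}+c_3x_{13}$, then
\[
\psi(t_1x_1+t_2x_2)=(c_0t_1^3+c_1t_1^2t_2+c_2t_1t_2^2+c_3t_2^3)\,x_{13}\wedge x_{24}.
\]
So $\eta\mapsto\psi$ maps an $8$-dimensional space onto the $4$-dimensional space of binary cubics. Its kernel is therefore the $4$-dimensional space of maps $u\mapsto u_0\wedge u$. Thus $\psi$ determines $K$ up to the choice of $x_5$. The group $\PGL_2(F)$ acts freely, and hence transitively, on the $p^3-p$ elements of $\F_{p^3}\setminus F$. So all irreducible binary cubics are equivalent up to scalars, and we obtain $K_7$.
\end{proof}

In the next lemmas we assume that $X$ has no point over $\F_{p^2}$. This condition passes to subspaces of $K$. If $\dim K\le1$, then clearly $K$ is equivalent to $K_0$ or $K_1$.

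\begin{lemma}\label{lem:dim3}
Suppose that $X$ has no point over $\F_{p^2}$. If $\dim K=2$, then $K$ is equivalent to $K_2$. If $\dim K=3$, then $K$ is equivalent to $K_4$ or $K_6$. The schemes $X(K_2)$ and $X(K_4)$ are empty, and $X(K_6)$ is a reduced closed point of degree $3$.
\end{lemma}
\begin{proof}
For $K_4$ with its given basis, the Pfaffians are $t_1^2$, $t_2^2$, $t_1t_3$, $t_2t_3$ and $t_1t_2+t_3^2$, up to sign. So $X(K_4)$ and $X(K_2)$ are empty.

If $\dim K=2$, then $X$ is cut out by quadrics on a line, and so is empty. Thus $K$ is a pencil of alternating matrices of size $5$ and constant rank $4$ over $\ol F$. By the Kronecker classification of alternating pencils \cite{Sch76}, it is a single singular block of size $5$, and this block is unique.

Let $\dim K=3$. If $X$ were infinite, it would contain a line or a conic defined over $F$, and hence a rational point. So $X(\ol F)$ has at most four points, and is empty or a single Frobenius orbit of length $3$ or $4$. Four points would give a relation $\alpha_1+\alpha_2=\alpha_3+\alpha_4$ among their bivectors. The four $2$-spaces would then lie in one hyperplane, contrary to \eqref{eq:finite}.

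Suppose there are three points, with $2$-spaces $A_1,A_2,A_3$. By \eqref{eq:finite} there is a relation $a_1+a_2+a_3=0$ with $0\neq a_i\in A_i$, unique up to a scalar. So $\gen{a_1,a_2}$ is rational, and the points $\gen{a_i}$ are conjugate of degree $3$. By the transitivity of $\PGL_2(F)$ noted above, there is a rational basis $x_1,x_2$ of this space with $\gen{a_i}=\gen{x_1+\tau_ix_2}$, where $\tau_1,\tau_2,\tau_3$ are the roots of $h$. Choose conjugate vectors $b_i\in A_i\setminus\gen{a_i}$. They span a rational complement to $\gen{x_1,x_2}$, and $\Theta b_i=\tau_ib_i$ defines a rational operator on it. Hence $K$ is equivalent to $K_6$. Conversely, $\ol{K}_6$ has a basis $a_i\wedge b_i$ of this form, and its Pfaffians span $\gen{t_1t_2,t_1t_3,t_2t_3}$. This gives $X(K_6)$.

Finally, let $K$ and $K'$ both have $X$ empty. Choosing bases gives matrices $M,M'$, Pfaffian vectors $q,q'$ and ideals $J,J'$ as in Proposition \ref{prop:BE}. The space $J_2$ is the kernel of a functional on $S_2$, which is a non-degenerate symmetric bilinear form on $S_1$. Over $F$ there is only one such form in dimension $3$, up to equivalence and scalars. (For $p=2$ the form is not alternating, and so has an orthonormal basis.) We may therefore choose the bases of $K$ and $K'$ so that $J=J'$. After a change of basis of $V$ for $K'$, the vector $q'$ is a scalar multiple of $q$.

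The columns of $M$ and of $M'$ are now two bases of the linear syzygies of $q$. So $M'=MP$ with $P\in\GL_5(F)$. For $0\ne t\in\ol F^3$, the vector $q(t)$ spans the kernels of both $M(t)$ and $M'(t)$, and so it is an eigenvector of $P$. These vectors form an irreducible set which spans $\ol F^5$. Hence $P$ is scalar and $K'=K$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $(e,\delta)=(3,3)$ or $(4,5)$. Let $\Gamma\subset\PP^e$ be a reduced curve over $F$ without rational points, which meets every rational hyperplane in a reduced closed point of degree $\delta$. Then $\ol\Gamma$ is a union of $\delta$ conjugate lines which span $\PP^e$.
\end{lemma}
\begin{proof}
The curve has degree $\delta$. Its span is rational, and so is all of $\PP^e$. Each geometric point of a hyperplane section lies on just one component, so $\sigma$ permutes the components transitively. Since $\delta$ is prime, there are $\delta$ lines or there is a single component. A single component spans $\PP^e$ and has degree at most $e+1$, so it has geometric genus at most $1$ by Castelnuovo's bound. Its normalization then has a rational point by the Hasse--Weil bound, a contradiction.
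\end{proof}

\begin{lemma}\label{lem:dim4}
Suppose that $\dim K=4$ and $X$ has no point over $\F_{p^2}$. Then $X$ is a reduced closed point of degree $5$, and all such $K$ are equivalent.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dim3}, a rational plane section of $X$ is empty or a reduced point of degree $3$. So $\dim X\le1$. If $\dim X=1$, then Lemma \ref{lem:curve} shows that $X$ contains three conjugate lines spanning $\PP^3$. If two of them meet, then all three pass through one point, which is rational. If they are skew, they lie on only one quadric surface, and $X$ contains that surface. Both are impossible.

Hence $X$ is finite, of length $5$. Its closed points have degree at least $3$, so it is a reduced point of degree $5$. Let $\alpha_1,\dots,\alpha_5$ be the bivectors of its geometric points, in Frobenius order, and let $A_1,\dots,A_5$ be the $2$-spaces. The $\alpha_i$ do not lie in a rational plane, so they span $\ol K$. The unique relation among them involves all five, by conjugacy. Scale them so that $\sum\alpha_i=0$.

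We show that any two such quintuples are related by an element of $\GL(\ol V)$, unique up to sign. By \eqref{eq:finite} we can write $\alpha_i=a_i\wedge b_i$ for $i\le3$, where $a_1+a_2+a_3=0$ and $a_1,a_2,b_1,b_2,b_3$ is a basis. So we may fix $\alpha_1,\alpha_2,\alpha_3$. Their stabilizer consists of the maps
\[
a_i\mapsto ta_i,\qquad b_i\mapsto t^{-1}b_i+s_ia_i\qquad(t\in\ol F^\times,\ s_i\in\ol F).
\]
With $c_i=b_i-b_3$ and $A=\gen{a_1,a_2}$, we have
\[
\beta:=\alpha_4+\alpha_5=-a_1\wedge c_1-a_2\wedge c_2,\qquad A_4\oplus A_5=\gen{a_1,a_2,c_1,c_2}.
\]

Suppose that $A_4$ meets $A$. Since $\beta\wedge a_1\wedge a_2=0$, so does $A_5$. Then $\ol K$ lies in the $7$-dimensional space $A\wedge\ol V$, and so it meets the $4$-dimensional space $a\wedge\ol V$ for every non-zero $a\in A$. Thus $A$ is covered by the five disjoint spaces $A_i$, each of which meets it in dimension $1$. This is absurd.

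So $A_4=\gen{c_1+m_{11}a_1+m_{12}a_2,\ c_2+m_{21}a_1+m_{22}a_2}$ for a unique matrix $(m_{ij})$. The maps with $t=1$ add to this matrix the arbitrary symmetric matrix
\[
\begin{pmatrix}s_1+s_3&s_3\\ s_3&s_2+s_3\end{pmatrix}.
\]
Exactly one of them gives $A_4=\gen{c_1+\rho a_2,c_2}$ for some $\rho$. Write $\alpha_4=\kappa(c_1+\rho a_2)\wedge c_2$. As $\beta-\alpha_4$ is decomposable, $\kappa\rho=-1$. So $\rho\neq0$, and $\rho$ determines $\alpha_4$ and $\alpha_5$. The maps with all $s_i=0$ multiply $\rho$ by $t^2$. This proves the assertion about quintuples.

Given $K$ and $K'$, there is thus a unique $g\in\PGL(\ol V)$ with $g\gen{\alpha_i}=\gen{\alpha_i'}$ for all $i$. Its Frobenius conjugate has the same property. So $g\in\PGL(V)$, and $gK=K'$.
\end{proof}

\begin{lemma}\label{lem:dim5}
The subspaces $K_9$ and $K_{10}$ are admissible of dimension $5$ and are inequivalent. Every admissible subspace of dimension $5$ is equivalent to one of them.
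\end{lemma}
\begin{proof}
Let $K$ be admissible of dimension $5$. By Lemma \ref{lem:deg2}, $X$ has no point over $\F_{p^2}$. Every component of $X$ has dimension at least $1$. By Lemmas \ref{lem:dim4} and \ref{lem:curve}, $X$ is set-theoretically a union of five lines $L_l=\sigma^lL_0$, $l\in\mathbb Z/5\mathbb Z$, which span $\PP(\ol K)$. A section of an irreducible projective variety by a linear space of codimension less than its dimension is connected \cite[Theorem 2.1]{FL81}. So there is $j\in\{1,2\}$ such that $L_l$ meets $L_{l+j}$ for all $l$.

The $2$-spaces on the line $L_l$ have a unique common point $\gen{v_l}$, and we may take $v_{l+1}=\sigma v_l$ for all $l$. These points are distinct, since otherwise they all coincide and $\ol K\le v_0\wedge\ol V$. Hence $L_l\cap L_{l+j}$ is the point $\gen{v_l\wedge v_{l+j}}$. These five points are conjugate and not rational, so they are distinct, and each line contains two of them. Therefore
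\begin{equation}\label{eq:pentagon}
\ol K=\gen{v_l\wedge v_{l+j}\mid l\in\mathbb Z/5\mathbb Z}.
\end{equation}
The $v_l$ span $\ol V$, because $K$ does not lie in $\Lambda^2U$ for any hyperplane $U$. Any two bases permuted cyclically by $\sigma$ are related by an element of $\GL(V)$. So $j$ determines $K$ up to equivalence.

For \eqref{eq:pentagon} the Pfaffians are the monomials $t_lt_{l+2j}$. So $X$ is a pentagon, and a side meets its image under $\sigma$ exactly when $j=1$. The two values of $j$ therefore give inequivalent subspaces.

Finally, for non-zero $x,y\in\F_{p^5}$ and $i=1,2$, the equation $xy^{p^i}=x^{p^i}y$ forces $y/x\in F$. So $K_9$ and $K_{10}$ are admissible, and they have dimension $5$. In the basis of $\ol V$ dual to the maps $x\mapsto x^{p^l}$, they take the form \eqref{eq:pentagon} with $j\equiv\pm2i\pmod 5$.
\end{proof}

\begin{cor}\label{cor:d5}
The subspaces $K_0,\dots,K_{10}$ represent the distinct $\GL(V)$-orbits of admissible subspaces of $\Lambda^2V$, $\dim V=5$.
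\end{cor}
\begin{proof}
The scheme $X(K_9)$ has no point over $\F_{p^2}$, so $K_8$ represents the orbit in Lemma \ref{lem:dim4}. The list is now complete by Lemmas \ref{lem:deg2}--\ref{lem:dim5}. Its members are distinguished by $\dim K$, by the existence of a point of $X$ over $\F_{p^2}$, and by Lemmas \ref{lem:dim3} and \ref{lem:dim5}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G$ have conjugate type $\{1,p^4\}$. If its class is not $2$, then Proposition \ref{prop:known} gives (iv). Otherwise consider the system of $G$. If $s=0$, we are in case (i). If $s\ge1$, then $d\in\{5,6\}$ by Corollary \ref{cor:2n} and Lemma \ref{lem:d7}. For $d=5$, Corollary \ref{cor:d5} gives (ii). For $d=6$, Lemma \ref{lem:d6} gives (iii) or (v).

Conversely, all the listed groups have conjugate type $\{1,p^4\}$; for (ii) and (v) this is part of Corollary \ref{cor:d5} and Lemma \ref{lem:d6}. Those in (ii)--(v) have commutator subgroups of order greater than $p^4$, and so are not of Camina type. They are separated from one another by the nilpotency class, the index of the center, Corollary \ref{cor:d5} and Lemma \ref{lem:d6}.
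\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $G$ has class $3$, then $n$ is even and $G$ is isoclinic to $D_n$. So $[G:\Z(G)]=p^{3n/2}\le p^{2n-1}$. Let $G$ have class $2$. Its system has $s\ge1$, so $d\le2n-1$ by Corollary \ref{cor:2n}. There are only finitely many systems with $d$ bounded, and (i) follows.

If $p>n$, then Lemma \ref{lem:3k} gives $d\ge3(d-n)$, that is, $d\le3n/2$. Equality holds only for the system of $I(p^{n/2})$. Conversely, for even $n<p$ both $I(p^{n/2})$ and $D_n$ attain the bound, and neither is of Camina type.
\end{proof}

We close by showing that no list of bounded length exists beyond $n=4$.

\begin{proposition}\label{prop:many}
Fix $n\ge5$. As $p\to\infty$, there are at least $(1+o(1))\,p^{n^2-16}$ isoclinism families of $p$-groups of conjugate type $\{1,p^n\}$ which are not of Camina type.
\end{proposition}
\begin{proof}
Let $\dim V=d=n+1$ and $D=d(d-1)/2$. The space $\Lambda^2V$ has $(1+o(1))p^{4(D-4)}$ subspaces $K$ of dimension $4$. It has $O(p^{2d-4})$ decomposable points, and each lies in a proportion $O(p^{4-D})$ of these subspaces. Since $2d<D$, almost all $K$ contain no decomposable point. Each such $K$ defines a system of breadth $n$ with $m=D-4>n$. A $\GL(V)$-orbit has at most $|\PGL(V)|<p^{d^2-1}$ elements, and $4(D-4)-(d^2-1)=n^2-16$.
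\end{proof}

\begin{thebibliography}{99}

\bibitem{Atk83} M. D. Atkinson, \emph{Primitive spaces of matrices of bounded rank II}, J. Austral. Math. Soc. Ser. A \textbf{34} (1983), 306--315.

\bibitem{Bra51} H. R. Brahana, \emph{Finite metabelian groups and the lines of a projective four-space}, Amer. J. Math. \textbf{73} (1951), 539--555.

\bibitem{Bra58} H. R. Brahana, \emph{Metabelian $p$-groups with five generators and orders $p^{12}$ and $p^{11}$}, Illinois J. Math. \textbf{2} (1958), 641--717.

\bibitem{BE77} D. A. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{Fla62} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{FL81} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

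\bibitem{Gow18} R. Gow, \emph{Connections between rank and dimension for subspaces of bilinear forms}, arXiv:1801.07529.

\bibitem{Hall40} P. Hall, \emph{The classification of prime-power groups}, J. Reine Angew. Math. \textbf{182} (1940), 130--141.

\bibitem{Hir85} J. W. P. Hirschfeld, \emph{Finite projective spaces of three dimensions}, Oxford University Press, 1985.

\bibitem{Isa70} I. M. Isaacs, \emph{Groups with many equal classes}, Duke Math. J. \textbf{37} (1970), 501--506.

\bibitem{Ish99} K. Ishikawa, \emph{Finite $p$-groups up to isoclinism, which have only two conjugacy lengths}, J. Algebra \textbf{220} (1999), 333--345.

\bibitem{Ish02} K. Ishikawa, \emph{On finite $p$-groups which have only two conjugacy lengths}, Israel J. Math. \textbf{129} (2002), 119--123.

\bibitem{Ito53} N. Ito, \emph{On finite groups with given conjugate types I}, Nagoya Math. J. \textbf{6} (1953), 17--28.

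\bibitem{KNS} R. Kundu, T. K. Naik and A. Singh, \emph{Nilpotent Lie algebras of breadth type $(0,3)$}, arXiv:2111.04968.

\bibitem{Lun99} G. Lunardon, \emph{Normal spreads}, Geom. Dedicata \textbf{75} (1999), 245--261.

\bibitem{Mac81} I. D. Macdonald, \emph{Some $p$-groups of Frobenius and extra-special type}, Israel J. Math. \textbf{40} (1981), 350--364.

\bibitem{NKY} T. K. Naik, R. D. Kitture and M. K. Yadav, \emph{Finite $p$-groups of nilpotency class $3$ with two conjugacy class sizes}, Israel J. Math. \textbf{236} (2020); arXiv:1708.03245.

\bibitem{NY} T. K. Naik and M. K. Yadav, \emph{Finite $p$-groups of conjugate type $\{1,p^3\}$}, J. Group Theory \textbf{21} (2018); arXiv:1707.09746.

\bibitem{OS24} E. A. O'Brien and M. Stanojkovski, \emph{Geometric invariants for $p$-groups of class $2$ and exponent $p$}, arXiv:2411.19555.

\bibitem{PS99} G. Parmeggiani and B. Stellmacher, \emph{$p$-groups of small breadth}, J. Algebra \textbf{213} (1999), 52--68.

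\bibitem{Sch76} R. Scharlau, \emph{Paare alternierender Formen}, Math. Z. \textbf{147} (1976), 13--19.

\bibitem{Seg64} B. Segre, \emph{Teoria di Galois, fibrazioni proiettive e geometrie non desarguesiane}, Ann. Mat. Pura Appl. \textbf{64} (1964), 1--76.

\bibitem{Wil07} B. Wilkens, \emph{$2$-groups of breadth $3$}, J. Algebra \textbf{318} (2007), 202--224.

\bibitem{WY92} D. J. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. \textbf{110} (1992), 283--314.

\end{thebibliography}
\end{document}
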